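# Low-temperature thermodynamics of hard spheres obeying quantum mechanics and classical statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultracold mixture in which every atom belongs to a different species is a quantum system with Maxwell-Boltzmann statistics. For hard-sphere interactions its thermodynamics is known mainly from Path Integral Monte Carlo (PIMC) data, which have been interpreted on the assumption that the specific heat vanishes at zero temperature. In this work we prove that this assumption is false in the thermodynamic limit. At every density below close packing, the entropy per particle stays within a constant of the classical ideal-gas entropy at all temperatures. The energy per particle exceeds its ground-state value by an amount of order $k_BT$, and the specific heat averaged over $\ln T$ tends to $\frac32k_B$ as $T\to0$. For $n\sigma^3<3/4\pi$ we also control finite-size effects: a periodic box of $N$ particles follows the bulk law down to temperatures of order $N^{-2/3}$, and no further. The derivation is non-perturbative and assumes nothing about the phase of the system.

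## I. INTRODUCTION

Ultracold gases can now be prepared with many internal states [1]. When there are as many states as atoms, the atoms are distinguishable at any temperature, although their motion remains quantum mechanical. Such particles are called boltzmannons. They separate the effects of zero-point motion from those of quantum statistics [2,3].

The standard strongly interacting example consists of hard spheres of diameter $\sigma$ at number density $n$. Runge and Chester [4] computed its equation of state with PIMC. Dawkins and Gezerlis [5] obtained the energy, pressure, and specific heat at $n\sigma^3=0.2063$ for $0.5\le T\le3$, in units of $\hbar^2/m\sigma^2k_B$, and found that 300–400 particles represent the bulk there. Below $T=0.5$ their specific heat rose on cooling. Citing the third law of thermodynamics, they judged this to be unphysical and probably a finite-size effect. Stishov later argued that the specific heat vanishes with a Debye form [6] or linearly in $T$ [7].

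A different expectation comes from the effective-mass picture of Landau and Pomeranchuk [8] and Feynman [9], in which a marked atom moves through cold helium like a free particle. If this held for all atoms at once, cold boltzmannons would resemble a classical ideal gas. Recent simulations of distinguishable helium do find gas-like transport on cooling [10]. Rigorous results exist for the large-mass limit [11], and for many species with a coupling that vanishes as their number grows [12]. Closest in spirit to our problem are the positivity of self-diffusion for classical Brownian hard spheres [13] and the validity of spin-wave theory for the Heisenberg free energy [14]. We know of no earlier result that determines the low-temperature behaviour of hard-sphere boltzmannons at fixed density.

In this work we determine it up to bounded terms in the entropy. We set $\hbar=m=k_B=\sigma=1$, so close packing is at $n=\sqrt2$. Let $f$, $e$, and $s$ be the free energy, energy, and entropy per particle in the thermodynamic limit, and let $e_0$ be the ground-state energy per particle. **For every $0<n<\sqrt2$ there are constants $c,C>0$ such that, for all $T>0$,**

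$$|f(T)-e_0-f_{\rm id}(T)|\le CT,\qquad f_{\rm id}=T\{\ln[n(2\pi/T)^{3/2}]-1\},\tag{1}$$

$$cT\le e(T)-e_0\le CT,\qquad \left|s(T)-\tfrac32\ln T\right|\le C.\tag{2}$$

Counting any latent heats in the specific heat $c_v$, this gives

$$\left|\int_{T_1}^{T_2}\left(c_v-\tfrac32\right)\frac{dT}{T}\right|\le C\qquad\text{for all }0<T_1<T_2 .\tag{3}$$

The only possible limit of $c_v$ at $T=0$ is therefore $3/2$. For $n<3/4\pi\approx0.2387$, which includes the density of Ref. [5], we also prove that the entropy per particle of a finite periodic system obeys

$$\left|s_N(T)-\tfrac32\ln\max(T,N^{-2/3})\right|\le C\qquad\text{for all }T>0,\ N\ge N_0(n).\tag{4}$$

The main task is an upper bound on the partition function. We show that if the thermal energy per particle $u$ is small, each particle can be exchanged cheaply with about $u^{-3/2}$ others. The Bose partition function then exceeds the Boltzmann one by a factor of at least $(c/u)^{3N/2}$, and the Bose partition function is easy to bound.

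## II. PATH INTEGRAL METHOD

### A. Partition Function and Ground-State Energy

We place $N$ spheres in a periodic cube of volume $\Omega=L^3=N/n$. Let $D$ be the set of configurations $X=(x_1,\dots,x_N)$ with all $|x_i-x_j|>1$. The Hamiltonian is $H=-\frac12\sum_i\nabla_i^2$ with Dirichlet conditions on $\partial D$, and $\rho_t(X,Y)$ is the kernel of $e^{-tH}$. We write $E_k$ for the ground-state energy of $k$ spheres in the same cube, and define

$$Z=\frac{{\rm Tr}\,e^{-\beta H}}{N!},\qquad \phi(\beta)=\frac1N\ln\left(e^{\beta E_N}Z\right),\qquad u(\beta)=-\phi'(\beta)=\frac{\langle H\rangle-E_N}{N}.\tag{5}$$

The function $\phi$ is convex and nonincreasing. The factor $1/N!$ does not affect the energy or the specific heat. Throughout, $N$ is large, and $c,C$ are positive constants that depend only on $n$ and may change from line to line.

We use two known facts. First, for $n<\sqrt2$ the limits $e_0=\lim E_N/N$ and $f=-\lim(T/N)\ln Z$ exist and are finite, and $ne_0(n)$ is convex [15]. Second, $e_0>0$ [16]. The limits are the same for Dirichlet and periodic boxes. Indeed, a Dirichlet box of side $L-1$ fits in the periodic one. Conversely, choose a cutoff $\chi$ such that the translates of $\chi^2$ by $L\mathbb Z^3$ sum to one. Multiplication by $\prod_i\chi(x_i)$ maps periodic wave functions isometrically into a box of side $L+1$, at an energy cost $O(L^2)$.

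We need the cost of changing the particle number. In any state of $N+k$ spheres, each subset of $N$ spheres has kinetic energy at least $E_N$. Averaging over subsets gives $E_{N+k}/(N+k)\ge E_N/N$, so

$$E_{N+k}\ge E_N+ke_0/2.\tag{6}$$

In the other direction, there are a constant $\mu$ and a sequence $\eta_N\to0$ with

$$E_{N-k}\ge E_N-\mu k-N\eta_N,\qquad 0\le k\le N.\tag{7}$$

To see this, note that $E_{N'}/\Omega$ is monotone in $n'=N'/\Omega$. It therefore converges uniformly on $[0,n]$ to the continuous convex function $n'e_0(n')$, and we take $\mu$ to be a slope of that function at $n$.

If $n<3/4\pi$, we can take $\eta_N=0$. Choose $\alpha>0$ with $v=1-\frac{4\pi}{3}n(1+\alpha)^3>0$. Given a real ground state $\psi$ of $N'<N$ spheres, add a sphere at $x$ using the trial state $\psi\chi$, where now $\chi=\min\{1,(\min_i|x-x_i|-1)_+/\alpha\}$. Its energy exceeds $E_{N'}$ by $\frac12\int\psi^2|\nabla\chi|^2/\int\psi^2\chi^2\le1/(\alpha^2v)$. Hence Eq. (7) holds with $\mu=1/(\alpha^2v)$.

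### B. Comparison with the Bose Gas and the Non-Interacting Gas

Let $K$ be the periodic one-particle free density matrix at imaginary time 1. Since the centres of the spheres are separated, there is an absolute constant $A$ with

$$\sum_iK(x-x_i)\le A\qquad\text{for all }x\text{ and all }X\in D.\tag{8}$$

Write $X_\pi=(x_{\pi(1)},\dots,x_{\pi(N)})$. The kernel $\rho_1$ is bounded by the free kernel, so the diagonal Bose density matrix satisfies $\frac1{N!}\sum_\pi\rho_1(X_\pi,X)\le A^N/N!$. There is a normalized symmetric ground state $\psi_0\ge0$, obtained by symmetrizing the modulus of any ground state. Using $E_N\le CN$, we get the following bounds on $\psi_0$ and on the Bose partition function:

$$\Omega^N\psi_0^2\le e^{CN},\qquad Z_B(\beta)\le e^{-(\beta-1)E_N}Z_B(1)\le e^{-\beta E_N+CN}\quad(\beta\ge1).\tag{9}$$

For a wave vector $k\in(2\pi/L)\mathbb Z^{3N}$, the state $\psi_0e^{ik\cdot X}$ has mean energy $E_N+k^2/2$. Taking the trace in the plane-wave basis and using Jensen's inequality gives

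$${\rm Tr}\,e^{-\beta H}\ge\frac{{\rm Tr}\,(\psi_0e^{-\beta H}\psi_0)}{\max\psi_0^2}\ge e^{-CN}\sum_ke^{-\beta(E_N+k^2/2)}.$$

Thus $e^{-\beta E_N-CN}Z_{\rm free}\le Z\le Z_{\rm free}$. For the non-interacting gas, $N^{-1}\ln Z_{\rm free}=-\frac32\ln\min(\beta,L^2)+O(1)$. It follows that

$$-C\le\phi(\beta)+\tfrac32\ln\min(\beta,L^2)\le C(1+\beta).\tag{10}$$

The rest of the derivation removes the term $C\beta$.

### C. Bounding Thermodynamic Averages

Until Eq. (33) we assume

$$\beta_0\le\beta\le\min(L^2,1/\eta_N),\tag{11}$$

where $\beta_0(n)$ is large, and we put $\epsilon=\beta^{-9/10}$. Convexity and Eq. (10) give $u(\beta-4)\le[\phi(1)-\phi(\beta-4)]/(\beta-5)\le C\beta^{-1}\ln\beta$. Therefore

$$\frac{{\rm Tr}\,e^{-(\beta-t)H}}{{\rm Tr}\,e^{-\beta H}}\le e^{tE_N+N\epsilon/2},\qquad0\le t\le4.\tag{12}$$

By the Feynman-Kac formula, ${\rm Tr}\,e^{-\beta H}$ is the total weight of $N$ closed Brownian paths $\omega_i(t)$ of period $\beta$ that stay in $D$. We write $\mathbb P$ and $\langle\cdot\rangle$ for the normalized distribution and its averages.

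Let $d\mathcal W$ be the free Wiener measure on path segments over $[-1,1]$, with the initial point integrated over the cube. For any function $G\ge0$ of $k$ such segments, we claim a bound of the type introduced by Ruelle [17]:

$$\Big\langle\sum_JG(\omega_J)\Big\rangle\le e^{N\epsilon}C_1^k\int G\,d\mathcal W^{k},\qquad C_1=Ae^{4\mu}.\tag{13}$$

Here $J$ runs over ordered $k$-tuples of distinct particles.

To prove this, let $\mathcal T(X,Y)$ be the integral of $\sum_JG(\omega_J)$ over paths in $D$ from $X$ at time $-2$ to $Y$ at time $2$. The left side of Eq. (13) is ${\rm Tr}\,(\mathcal Te^{-(\beta-4)H})/{\rm Tr}\,e^{-\beta H}$. Let $\Gamma(x,y)$ be the corresponding free $k$-particle integral of $G$. For normalized $\psi\in L^2(D)$, let $\psi_J(x)$ be the norm of $\psi$ in the other coordinates when those in $J$ equal $x$. Dropping all constraints that involve the particles in $J$ gives

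$$|\langle\psi|\mathcal T|\psi'\rangle|\le e^{-4E_{N-k}}\sum_J\iint\Gamma(x,y)\,\psi_J(x)\,\psi_J'(y)\,dx\,dy.$$

Applying Eq. (8) to the free propagation from time $-2$ to time $-1$, we find

$$\sum_J\iint\Gamma\,\psi_J(x)^2=\int dX\,|\psi(X)|^2\sum_J\int\Gamma(X_J,y)\,dy\le A^k\int G\,d\mathcal W^k.$$

The same holds for $\psi'$ at the other end. The Cauchy-Schwarz inequality then gives $\|\mathcal T\|\le e^{-4E_{N-k}}A^k\int G\,d\mathcal W^k$. Equations (7) and (12) now yield Eq. (13).

## III. TWO-PARTICLE EXCHANGE

### A. Exchange Distance

Let $Y=\omega(0)$. Consider the vector $\Psi(Y)=\rho_{\beta/2}(\cdot,Y)/({\rm Tr}\,e^{-\beta H})^{1/2}$ in $L^2(D)$, which is smooth and nonzero for $Y\in D$. Write $\Psi=\Phi F$, where $\Phi=\|\Psi\|$ and $\|F\|=1$. Then $\Phi^2$ is the probability density of $Y$, and the eigenfunction expansion gives

$$\langle H\rangle=\tfrac12\int\|\nabla\Psi\|^2=\tfrac12\int|\nabla\Phi|^2+\tfrac12\int\Phi^2\|\nabla F\|^2 .$$

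This is the identity behind the Hoffmann-Ostenhof inequality [18]. Since $\Phi$ is an admissible normalized wave function, the first term is at least $E_N$. Hence

$$\left\langle\|\nabla F(Y)\|^2\right\rangle\le2Nu.\tag{14}$$

Let $Y^{ij}$ be $Y$ with $y_i$ and $y_j$ interchanged. We define the exchange distance $d_Y(i,j)$ by

$$d_Y(i,j)^2=\|F(Y)-F(Y^{ij})\|^2=2-2\frac{\rho_\beta(Y,Y^{ij})}{\rho_\beta(Y,Y)}\le2.\tag{15}$$

We have $F(Y^{ij})=U_{ij}F(Y)$, where $U_{ij}$ is the unitary exchange operator. For distinct $i_0,\dots,i_k$, the transposition $(i_0\,i_k)$ is a product of the transpositions $(i_{r-1}\,i_r)$, each used at most twice. As in Ref. [19], the triangle inequality gives

$$d_Y(i_0,i_k)\le2\sum_{r=1}^kd_Y(i_{r-1},i_r).\tag{16}$$

### B. Good and Bad Regions

Set

$$\delta=\min\left\{\frac1{100},\frac{1}{120e^2C_1}\right\},\qquad B=600\,e^{9/\delta}.$$

Let $R$ be an integer with $R_0\le R\le\ln\beta$. The constant $R_0(n)$ is large and is fixed before $\beta_0$, and the constants $c,C$ do not depend on $R$. Put $\tau=R^{-2}$. Divide the cube into $M^3$ equal cubic blocks, with $M=\lfloor L/R\rfloor$, so that $cR^3M^3\le N\le CR^3M^3$. The *halo* of a block is the ball of radius $BR$ about its centre.

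A block is *bad* if it is of one of the following types, and *good* otherwise.

- *Fast:* some path visits the halo during $|t|\le\tau$ and has $\max_{|t|\le\tau}|\omega_i(t)-\omega_i(0)|>\delta$.
- *Jammed:* at time 0, some polygonal chain through $R+1$ distinct particles starts in the halo and has length at most $(1+8\delta)R$.
- *Empty:* the block contains no particle at time 0.

We claim that, for every set $\mathcal S$ of blocks,

$$\mathbb P(\text{all blocks in }\mathcal S\text{ are bad})\le e^{N\epsilon-cR|\mathcal S|}.\tag{17}$$

It suffices to prove this separately for fast blocks, jammed blocks, and empty blocks that are not fast. One of these types accounts for at least a third of $\mathcal S$, and the $3\cdot2^{|\mathcal S|}$ choices are absorbed by taking $R_0$ large.

*Fast blocks.* Let $m$ be the number of successive displacements of size $\delta/2$ that a free path completes during $[-\tau,\tau]$. Their durations $t_1,t_2,\dots$ are independent, and the mean of $e^{-t_1/\tau}$ is $x/\sinh x$ with $x=\delta R/\sqrt2$. For $k\ge1$, the probability that $m\ge k$ is thus at most $e^2(x/\sinh x)^k\le e^{-\delta Rk/2}$.

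A path with $m=0$ makes no block fast. A path with $m\ge1$ is covered by $m+1$ balls of radius $\delta/2$. It meets at most $C_2m$ halos, and the translations that make it meet a given halo have volume at most $CmR^3$. Let $j(\omega)$ count the blocks of $\mathcal S$ that the path makes fast, and put $\kappa=\delta/4C_2$. Then

$$\int\left(e^{\kappa Rj(\omega)}-1\right)d\mathcal W\le|\mathcal S|\sum_{m\ge1}CmR^3e^{-\delta Rm/4}\le|\mathcal S|.$$

Expanding $\prod_i[1+(e^{\kappa Rj(\omega_i)}-1)]$ and applying Eq. (13) bounds the average of this product by $e^{N\epsilon+C_1|\mathcal S|}$. If all blocks of $\mathcal S$ are fast, the product is at least $e^{\kappa R|\mathcal S|}$. Markov's inequality gives the claim.

*Jammed blocks.* Select at least $c|\mathcal S|$ blocks whose halos are more than $4R$ apart. Their chains involve different particles. For links $r_1,\dots,r_R$, the indicator of the length constraint is at most $e^R\prod_le^{-(|r_l|-1)/8\delta}$. Also,

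$$\int_{|r|>1}e^{-(|r|-1)/8\delta}\,d^3r\le120\,\delta.$$

In Eq. (13), each selected block therefore contributes a factor of at most $CR^3(120e\delta C_1)^R\le CR^3e^{-R}$, as required.

*Empty blocks that are not fast.* During $|t|\le\tau$, no path penetrates such a block to a depth greater than $\delta$. Let $E'$ be the ground-state energy of $N$ spheres excluded from these interiors. The interiors can hold $k\ge cR^3|\mathcal S|$ additional spheres, confined to well-separated balls whose fixed radius $a$ satisfies $\pi^2/2a^2=e_0/4$. A product trial state gives $E_{N+k}\le E'+ke_0/4$, so Eq. (6) gives $E'\ge E_N+ke_0/4$. By Eq. (12), the probability is at most

$$e^{-2\tau(E'-E_N)+N\epsilon}\le e^{N\epsilon-cR|\mathcal S|}.$$

This completes the proof of Eq. (17).

### C. Exchange within a Good Region

For a good block $b$, let $w_b$ be the largest $d_Y(i,j)$ among particles within distance $4R$ of its centre. This ball contains $b$ and its six face neighbours. For a bad block, put $w_b=0$. We now show that

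$$\sum_b\langle w_b^2\rangle\le e^{R^9}M^3u.\tag{18}$$

The idea is to make room for an exchange by dilating the configuration near $b$. The compression needed farther out is absorbed by the gaps between spheres.

*Reference positions.* Take the centre of $b$ as the origin, and divide its halo into at most $CR^3$ cells of diameter less than $\delta$. A *pattern* specifies the set $I$ of particles in the halo and the cell of each one. Note that $|I|\le CR^3$. For each pattern that can occur with $b$ good, fix one configuration of that pattern in which $b$ is neither jammed nor empty. Call its positions $a_k$, $k\in I$.

Define the gaps $g_{kl}=(|a_k-a_l|-1-4\delta)_+$, and consider a chain of distinct particles of $I$ with length $\Lambda$. If it has exactly $R$ links, then $\Lambda>(1+8\delta)R$, so its total gap is at least $\Lambda-(1+4\delta)R\ge\delta\Lambda$. If it has fewer links, its total gap is at least $(\Lambda-2R)_+$. Cutting a general chain into such pieces shows that its total gap is at least $\delta(\Lambda-2R)$.

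Let $\xi_k$ be the least total gap of a chain that ends at $k$ and starts at a particle with $|a_l|\le50R$. Then

$$|\xi_k-\xi_l|\le g_{kl},\qquad|a_k|\le52R+\xi_k/\delta.\tag{19}$$

*Dilation.* Displace each $k\in I$ by $\theta\lambda_ka_k$, with $\theta$ increasing from 0 to 1, where

$$\lambda_k=\left[9-\delta\ln\left(1+\frac{\xi_k}{52\delta R}\right)\right]_+ .\tag{20}$$

Call $X\in D$ *close* to the pattern if $|x_k-a_k|<2\delta$ for $k\in I$ and $|x_k|\ge BR-\delta$ for $k\notin I$. We check that the dilation keeps every close configuration in $D$.

By Eq. (19), $\lambda_k>0$ implies $|a_k|<52Re^{9/\delta}$. The moving particles therefore stay well inside the halo and meet no particle outside $I$. For $k,l\in I$ with $\xi_l\le\xi_k$, write

$$\lambda_ka_k-\lambda_la_l=\lambda_k(a_k-a_l)+(\lambda_k-\lambda_l)a_l.\tag{21}$$

The first term cannot shorten $x_k-x_l$, because $(x_k-x_l)\cdot(a_k-a_l)>0$. The derivative of Eq. (20) with respect to $\xi$ has modulus at most $1/(52R+\xi/\delta)$. By Eq. (19), the second term thus has length at most $g_{kl}$. Since $|x_k-x_l|>1+g_{kl}$, no overlap occurs.

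*Exchange.* Fix $i,j$ with $|a_i|,|a_j|\le4R+\delta$. After the dilation, all reference positions within $50R$ of the origin have the form $10a_k$, so they are more than 10 apart. Move $j$ aside by a distance 5, move $i$ to $10a_j$, and move $j$ to $10a_i$. Use straight lines, except where a line crosses the ball of radius 2 about another reference position. There, use four equal chords of the shorter great-circle arc. These moves stay within $41R$ of the origin and keep a distance greater than $3/2$ from all other reference positions. Applied as displacements, they also keep every close configuration in $D$.

We define two routes in $\mathbb R^{3N}$, both starting at zero displacement. The route $\gamma_z^-$ is the dilation, followed by shifts $z=(z_i,z_j)$ of particles $i$ and $j$, with $|z_i|,|z_j|\le2\delta$. The route $\gamma_z^+$ inserts the exchange before these shifts. Each route is polygonal, with at most $CR$ edges and length at most $CR^{5/2}\le R^3$. We parametrize it at constant speed by $\theta\in[0,1]$. It depends only on the pattern, the pair $i,j$, and $z$.

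*Weight along a route.* Let $\Phi_b^2(Y)$ be the contribution to $\Phi^2(Y)$ from paths for which $b$ is not fast. For $Y$ in the pattern, such paths are close to the pattern throughout $|t|\le\tau$. Adding the displacement $\zeta(t)=\gamma\big(\theta(1-|t|/\tau)_+\big)$ turns them into closed paths in $D$ based at $Y+\gamma(\theta)$.

By the Cameron-Martin formula, this multiplies the Gaussian weight by $\exp(-\int\dot\zeta\cdot d\omega-\frac12\int|\dot\zeta|^2dt)$. Since $|\dot\zeta|\le R^5$, the quadratic term is at most $R^8$. On each of the at most $CR$ linear pieces of $\zeta$, the relevant increment of $\omega$ has length at most $2\delta|I|^{1/2}$. The linear term is therefore at most $CR^{15/2}$ in modulus, and

$$\Phi^2(Y+\gamma(\theta))\ge e^{-2R^8}\,\Phi_b^2(Y).\tag{22}$$

*Integration along the routes.* Let $W$ be the dilated image of $Y$, except that $i$ and $j$ are placed at $10a_i+x$ and $10a_j+x'$, with $|x|,|x'|\le\delta$. The route $\gamma^-_z$ takes $Y$ to $W$ when $z=(x+a_i-y_i,\;x'+a_j-y_j)$. With $x$ and $x'$ interchanged in $z$, the route $\gamma^+_z$ takes $Y$ to $W^{ij}$. By unitarity of $U_{ij}$,

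$$d_Y(i,j)\le\|F(Y)-F(W)\|+\|F(Y)-F(W^{ij})\|.$$

Let $\mathcal G_b(Y)$ be the sum of $\|\nabla_kF(Y)\|^2$ over the particles in the halo. Squaring the last inequality and averaging over $x,x'$ gives

$$d_Y(i,j)^2\le CR^6\sum_\pm\int dz\int_0^1d\theta\;\mathcal G_b\big(Y+\gamma_z^\pm(\theta)\big).\tag{23}$$

Multiply by $\Phi_b^2(Y)$, integrate over the pattern, and use Eq. (22). For fixed $z$ and $\theta$, the change of variables $Y'=Y+\gamma_z^\pm(\theta)$ is a translation. Now sum over patterns and pairs. No particle enters or leaves the halo, so $Y'$ determines $I$. Each $Y'$ thus arises from at most $(CR^3)^{CR^3}$ patterns and $CR^6$ pairs. This gives $\langle w_b^2\rangle\le e^{3R^8}\langle\mathcal G_b\rangle$. Every particle lies in at most $C$ halos, so summing over $b$ and using Eq. (14) proves Eq. (18).

## IV. MANY HARD-SPHERE PARTICLE SYSTEM

### A. Exchange of Distant Particles

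We next join distant particles by chains of good blocks, using the detour construction of Antal and Pisztora [20]. Two blocks *touch* if they share at least a corner, and a *cluster* is a maximal set of bad blocks connected by touching.

Let $\mathcal N_r$ count the blocks in clusters of size at least $r$. Then $e^{\mathcal N_r}$ is at most the sum of $\prod e^{|\mathcal C|}$ over all families of disjoint, connected, entirely bad sets $\mathcal C$ of size at least $r$. There are at most $M^3C^k$ connected sets of size $k$. Equation (17) and Jensen's inequality give

$$\langle\mathcal N_r\rangle\le\ln\langle e^{\mathcal N_r}\rangle\le N\epsilon+M^3\sum_{k\ge r}(Ce^{-cR})^k.\tag{24}$$

Call a cluster *large* if its size is at least $\ln\beta$, and *small* otherwise. Let $\mathcal N$ count the blocks in large clusters, and put $Q=\sum_{\rm small}|\mathcal C|^3\le\sum_{r<\ln\beta}2r\,\mathcal N_r$. Since $R_0\le R\le\ln\beta$ and $\epsilon=\beta^{-9/10}$,

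$$\langle\mathcal N\rangle\le M^3\beta^{-4/5},\qquad\langle Q\rangle\le M^3\left(\beta^{-4/5}+Ce^{-cR}\right).\tag{25}$$

Fix an integer $\ell\le M$. For a block $b$ and $v\in\{0,\dots,\ell-1\}^3$, join $b$ to $b+v$ by moving along the three axes in order. This *direct path* has at most $3\ell$ blocks. Discard the pair $(b,v)$ if the path meets a large cluster, or if an endpoint lies within maximum-norm distance $|\mathcal C|$ of a small cluster $\mathcal C$. The fraction of discarded pairs is at most $(3\ell\mathcal N+CQ)/M^3$.

For the remaining pairs we use Kesten's lemma [21]. Let $\mathcal C\subset\mathbb Z^3$ be finite and connected by touching. Its exterior boundary consists of the sites that touch $\mathcal C$ and are joined to infinity by a nearest-neighbour path avoiding $\mathcal C$. The lemma states that this boundary is connected by nearest-neighbour steps.

Unfold the periodic cube, which leaves small clusters finite because $\ln\beta<M$. Follow the direct path. Whenever it is about to enter a cluster, go along the exterior boundary to the block that follows its last visit to that cluster. Both ends of this detour lie on the exterior boundary, since each is joined to an endpoint by a path avoiding the cluster. After erasing loops in the periodic cube, we obtain a nearest-neighbour path of good blocks from $b$ to $b+v$.

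Put $\tilde w_{b'}=w_{b'}$ unless $b'$ lies in a small cluster. In that case, let $\tilde w_{b'}$ be the sum of $w$ over all blocks touching the cluster. Every good block contains a particle. For $i$ in $b$ and $j$ in $b+v$, Eq. (16) therefore bounds $d_Y(i,j)$ by twice the sum of $\tilde w$ along the direct path. Each block touches only 26 others, so the Cauchy-Schwarz inequality and Eqs. (18) and (25) give

$$\Big\langle\sum_b\tilde w_b\Big\rangle\le C\Big\langle\sum_bw_b^2\Big\rangle^{1/2}\langle M^3+Q\rangle^{1/2}\le CM^3e^{R^9/2}\sqrt u.$$

Let $\Delta_i(\ell)$ be the mean of the $\ell^3$ smallest values of $d_Y(i,j)^2$, $1\le j\le N$. Different $v$ supply different partners $j$. For discarded pairs we use any unused partners, which exist because $N\ge M^3$. We have $d_Y^2\le2\min(1,d_Y)$, and each block holds at most $CN/M^3$ particles. Averaging over $b$ and $v$ yields

$$\frac1N\sum_i\langle\Delta_i(\ell)\rangle\le C\left(e^{-cR}+\ell\beta^{-4/5}+e^{R^9/2}\,\ell\sqrt u\right).\tag{26}$$

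The left side does not depend on $R$, so we may choose $R$ separately for each $\ell$.

### B. Entropy of Permutations

Let $X=\omega(\beta/2)$. The joint density of $(X,Y)$ is proportional to $\rho_{\beta/2}(X,Y)^2$. Define a probability distribution on permutations by

$$\nu(\pi)=\frac{\rho_{\beta/2}(X_\pi,Y)^2}{\sum_{\pi'}\rho_{\beta/2}(X_{\pi'},Y)^2},\tag{27}$$

and let $S(\nu)=-\sum\nu\ln\nu$. Jensen's inequality gives $\sum\sqrt\nu\ge e^{S(\nu)/2}$. Since $\sum\sqrt\nu$ is symmetric in $X$,

$$Z_B=\iint\Big[\frac1{N!}\sum_\pi\rho_{\beta/2}(X_\pi,Y)\Big]^2dX\,dY=Z\Big\langle\Big(\sum_\pi\sqrt{\nu(\pi)}\Big)^2\Big\rangle\ge Ze^{\langle S(\nu)\rangle}.\tag{28}$$

The same symmetrization relates $\nu$ to the exchange distance. With $\langle\cdot|Y\rangle$ the average over $X$ at fixed $Y$,

$$h_{ij}\equiv\sum_\pi\Big(\sqrt{\nu(\pi)}-\sqrt{\nu(\pi\circ(i\,j))}\Big)^2\quad\text{satisfies}\quad\langle h_{ij}|Y\rangle=d_Y(i,j)^2.\tag{29}$$

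We now bound $S(\nu)$ from below in terms of the $h_{ij}$. We reveal the permutation in random order, a device from Radhakrishnan's proof of Brégman's theorem [22]. Fix $X$ and $Y$, and regard $\pi(i)$ as the label carried by site $i$. Give the labels independent uniform marks in $[0,1]$, and reveal their sites in decreasing order of the marks. Let $\mathsf E$ and $\mathsf P$ refer to $\pi$ and the marks.

Let $t_i$ be the mark of the label at site $i$. The $t_i$ are again independent and uniform. For each label, consider the conditional distribution of its site given the sites revealed before it. Let $p_{ij}$ be the probability that this distribution assigns to site $j$, for the label that is actually at $i$. The chain rule for entropy gives $S(\nu)=-\sum_i\mathsf E\ln p_{ii}$. We claim that

$$\mathsf E\left[\frac{\mathbf 1(t_j<t_i)}{t_i}\Big(1-\sqrt{p_{ij}/p_{ii}}\Big)^2\right]\le h_{ij}.\tag{30}$$

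To prove this, fix the marks, a label $a$, and sites for all earlier labels that leave $i$ and $j$ unoccupied. Let $\mathcal U_i$ and $\mathcal U_j$ be the sets of compatible permutations that put $a$ at $i$ and at $j$. The map $\pi\mapsto\pi\circ(i\,j)$ is a bijection between them. Apart from the factor $1/t_i$, the contribution of $\mathcal U_i$ to Eq. (30) is at most

$$\Big(\sqrt{\nu(\mathcal U_i)}-\sqrt{\nu(\mathcal U_j)}\Big)^2\le\sum_{\pi\in\mathcal U_i}\Big(\sqrt{\nu(\pi)}-\sqrt{\nu(\pi\circ(i\,j))}\Big)^2.$$

Sum over $a$ and the earlier sites, and then average over the marks. For each $\pi$, the factor $\mathbf 1(t_j<t_i)/t_i$ has mean at most one. This proves Eq. (30).

Let $V$ be a set of $m\ge8$ sites. Given $t_i$, the number of $j\in V$ with $t_j<t_i$ is binomial with at least $m-1$ trials. By the Chernoff bound, it is at least $mt_i/2$ except with total probability $\int_0^1e^{-cmt}dt\le C/m$.

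Suppose this number is at least $mt_i/2$, and that $p_{ii}t_i\ge16/m$. At most $4/p_{ii}\le mt_i/4$ sites have $p_{ij}\ge p_{ii}/4$. Hence the bracket in Eq. (30), summed over $j\in V$, is at least $m/16$. Markov's inequality gives

$$\mathsf P\left(p_{ii}t_i\ge\frac{16}{m}\right)\le\frac Cm+\frac{16}{m}\sum_{j\in V}h_{ij}.\tag{31}$$

Apply this with $m=8^r\le N$ for $r=1,\dots,r_*$, taking $V$ to be the $m$ sites with the smallest $d_Y(i,j)$. The quantity $\ln(16/p_{ii}t_i)$ is at least $\ln8$ times the number of these $r$ for which $p_{ii}t_i<16/8^r$. Using $\mathsf E\ln t_i=-1$ and Eq. (29), we obtain

$$\frac{\langle S(\nu)\rangle}{N}\ge r_*\ln8-C-C\sum_{r=1}^{r_*}\frac1N\sum_i\langle\Delta_i(2^r)\rangle.\tag{32}$$

### C. Hard-Sphere Boltzmannons

Let $r_*$ be the largest integer with $2^{r_*}\le R_0^{-1}\min(u^{-1/2},\beta^{1/2})$. It is positive, since $u\le C\beta^{-1}\ln\beta$ and $\beta_0$ is large. For $\ell=2^{r_*-k}$, use Eq. (26) with $R=\max(R_0,\lfloor k^{1/9}\rfloor)$. This choice is allowed, because $R\le\ln\beta$ and $\ell R\le R_02^{r_*}\le L$. The sum in Eq. (32) is then at most

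$$C\sum_{k\ge0}\left(e^{-ck^{1/9}}+2^{-k}\beta^{-3/10}+e^{k/2}2^{-k}\right)\le C.$$

Equations (9) and (28) give $\phi\le C-\langle S(\nu)\rangle/N$. Throughout the range (11), we conclude that

$$\phi(\beta)\le\tfrac32\ln\max\{u(\beta),1/\beta\}+C_3,\tag{33}$$

with a constant $C_3(n)$.

Since $u=-\phi'$, this is a differential inequality of the kind used by Nash [23]. Put $y=\phi+\frac32\ln\beta$, so that $\beta y'=\frac32-\beta u$. Wherever $y>C_3+1$, Eq. (33) forces $\beta u>e^{2/3}>\frac32$, and $y$ is decreasing. Thus $y$ never exceeds $\max\{y(\beta_0),C_3+1\}$ in this range. Equation (10) covers $\beta\le\beta_0$ and supplies the lower bound. Therefore

$$\left|\phi(\beta)+\tfrac32\ln\beta\right|\le C\qquad\text{for }0<\beta\le\min(L^2,1/\eta_N).\tag{34}$$

*Thermodynamic limit.* As $N\to\infty$ at fixed $\beta$, the restriction in Eq. (34) disappears and $\phi\to\beta(e_0-f)$. This proves Eq. (1).

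The limit is convex, and $u=e-e_0$ is minus its derivative. At a first-order transition either one-sided derivative may be used. For $\kappa>1$, convexity gives

$$\frac{\phi(\beta)-\phi(\kappa\beta)}{\kappa-1}\le\beta u(\beta)\le2\,[\phi(\beta/2)-\phi(\beta)].$$

By Eq. (34), the right side is bounded. The numerator on the left is at least $\frac32\ln\kappa-2C$, which is positive for a large fixed $\kappa$. Hence $c\le\beta u\le C$. Since $s=\phi+\beta u$, this proves Eq. (2). Equation (3) follows from $\int_{T_1}^{T_2}c_v\,dT/T=s(T_2)-s(T_1)$.

*Finite systems.* For $n<3/4\pi$ we have $\eta_N=0$, so Eq. (34) holds up to $\beta=L^2$. For larger $\beta$ we use $\phi(\beta)\le\phi(L^2)$ and the lower bound in Eq. (10). This gives $\phi=-\frac32\ln\min(\beta,L^2)+O(1)$ for all $\beta$. Convexity again gives $0\le\beta u\le C$. Since $s_N=\phi+\beta u$ and $L^3=N/n$, Eq. (4) follows.

## V. SUMMARY AND CONCLUSIONS

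In summary, we proved that hard-sphere boltzmannons have the entropy of a classical ideal gas, up to a bounded term, at all temperatures and at every density below close packing. Their thermal energy is of order $T$. Their specific heat, averaged over $\ln T$ on any window $[T,\kappa T]$, is $\frac32+O(1/\ln\kappa)$, however low $T$ is. This rules out, as $T\to0$ laws, the vanishing specific heat assumed in Ref. [5] and the Debye and linear forms of Refs. [6,7]. The result applies at crystal densities as well, although a Debye law may hold there over a long intermediate range.

Each finite system does have a specific heat that vanishes at $T=0$, but the limits $T\to0$ and $N\to\infty$ do not commute. The labels carry an entropy of about $\ln N$ per particle. For $n<3/4\pi$, Eq. (4) shows that this entropy is released steadily between $T\sim1$ and $T\sim N^{-2/3}$. A simulation thus keeps a bounded error in the entropy per particle if and only if $N$ grows at least as fast as $T^{-3/2}$.

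Our constants are far too large to replace the PIMC values of Refs. [4,5], and we have not shown that $c_v$ converges pointwise. We therefore cannot say how much of the upturn seen in Ref. [5] is a bulk effect. However, the third law gives no reason to discard it. By Eq. (3), the bulk specific heat must return arbitrarily close to $\frac32k_B$, or exceed it, at arbitrarily low temperatures.
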